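\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oC}{{\mathbb{C}}}
\newcommand{\oP}{{\mathbb{P}}}
\newcommand{\oT}{{\mathbb{T}}}
\newcommand{\oZ}{{\mathbb{Z}}}
\newcommand{\sS}{{\mathcal{S}}}
\newcommand{\ol}{\overline}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Cauchy integrals on spectral curves and the GLT]{Cauchy integrals on spectral curves and hyperk\"ahler metrics of monopole type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Bielawski's correspondence between the generalised Legendre transform on spectral curves and hyperk\"ahler metrics whose twistor lines are described by sections of line bundles. The logarithm of the section is written as a Cauchy integral on the curve. Both directions of the correspondence are read off from its expansions at $0$ and at $\infty$.
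\end{abstract}

\maketitle

\section{Introduction}

The twistor lines of many hyperk\"ahler manifolds are described by a spectral curve $S\subset T\oP^1$ and a section $\nu$ of a line bundle on it. The model case is the moduli space of $SU(2)$-monopoles. The generalised Legendre transform (GLT) of Lindstr\"om and Ro\v{c}ek \cite{LR}, on the other hand, produces a hyperk\"ahler metric from one function $F$. Bielawski \cite[Theorems 7.4 and 7.5]{B} proved that the first description is equivalent to the second, with $F$ the sum of a residue and the integral of $\eta\,d\zeta/\zeta^2$ over a cycle $c$ on $S$. His result covers $SU(N)$-monopoles and regular adjoint orbits, and has since been applied to bow varieties \cite{BBC}. Our aim is to give it a simpler proof.

The proof in \cite{B}, which is the only one known to us in this generality, develops work of Ivanov and Ro\v{c}ek \cite{IR}, Cherkis and Kapustin \cite{CK} and, most closely, Houghton \cite{H}. It obtains $\nu$ from Abel's theorem and Serre duality. It then cuts each component of $S$ into a polygon, extracts a second cycle from $\nu$ by a reciprocity computation (cf.\ \cite{ES,HMR}), and identifies this cycle with $c$ by comparing periods in a homology basis adapted to the real structure.

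We replace all of these steps by a formula for $\log\nu$. It is a Cauchy integral over the contours which define $F$, and a geometric series shows that its Laurent coefficients are the derivatives of $F$. The constraints of the GLT say that the integral has no pole over $\zeta=\infty$, and its first two Taylor coefficients at $\zeta=0$ give the K\"ahler forms. Neither the Jacobian nor a homology basis appears.

The ingredients have a history. The kernel is the classical one of Weierstrass, and such kernels are the standard tool for jump problems on Riemann surfaces \cite{Z}. The functions $U_j$ below are those of \cite{H,B}. Corrigan and Goddard \cite{CG} found their monopole constraints by expanding in powers of $\eta$; as shown in \cite{HMR}, their ansatz corresponds to cycles made of lifts of the equator. Contour integrals on $\oP^1$ for the twistor lines of GLT metrics are given in \cite{APSV}. Our contribution is the observation that the Weierstrass kernel is the generating function of the differentials which compute $dF$, and the resulting proof.

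Section \ref{glt} fixes conventions, and \S\ref{mon} contains the two theorems and their proof. In \S\ref{auto} we verify two points of the converse theorem which are left implicit in \cite{B}: that the chain $c$ closes up, and that the transform is nondegenerate. The last section gives examples.

\section{Generalised Legendre transform\label{glt}}

We recall the construction of \cite{LR,HKLR}, with the conventions of \cite{B}. Metrics may be indefinite. The K\"ahler forms of a hyperk\"ahler manifold, which determine its structure, are collected in the twisted form
$$\Omega(\zeta)=(\omega_J+i\omega_K)+2i\omega_I\zeta+(\omega_J-i\omega_K)\zeta^2 .$$
For each $\zeta\in\oC$ this is a holomorphic symplectic form for one of the complex structures, with $\zeta=0$ corresponding to $I$.

Consider $n$ polynomials
\begin{equation}\alpha_j(\zeta)=\sum_{a=0}^{2r_j}w^j_a\zeta^a,\qquad \ol{w^j_a}=(-1)^{r_j+a}w^j_{2r_j-a},\label{real}\end{equation}
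and a smooth real function $F$ of their coefficients. Write $dF=\sum F^j_a\,dw^j_a$, and assume that the second derivatives $F^{jj'}_{ab}$ depend on $a,b$ only through $a+b$. Let $M_F$ be the set of pairs $(w,u)$, $u\in\oC^n$, such that
\begin{gather}
F^j_a=0\quad\text{for } 2\le a\le 2r_j-2,\label{C1}\\
F^j_1=u_j\enskip\text{if } r_j\ge2,\qquad F^j_1=u_j+\bar u_j\enskip\text{if } r_j=1.\label{C2}
\end{gather}
A point of $M_F$ is {\em nondegenerate} if the matrix
\begin{equation}\bigl[F^{jj'}_{ab}\bigr]_{0<a<2r_j,\ 0<b<2r_{j'}}\label{hess}\end{equation}
is invertible there. The GLT of $F$ is the hyperk\"ahler structure on the set of nondegenerate points for which $z_j=w^j_0$ and $u_j$ are $I$-holomorphic coordinates and
$$\omega_J+i\omega_K=\sum du_j\wedge dz_j,\qquad \omega_I=\frac i2\partial\bar\partial K,\qquad K=F-\sum\bigl(u_jw^j_1+\bar u_j\bar w^j_1\bigr).$$
By \eqref{C1} and \eqref{C2}, $\partial K=\sum(F^j_0\,dz_j-w^j_1\,du_j)$. As $2i\omega_I=d\partial K$, the GLT is characterised by
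\begin{equation}\Omega(\zeta)\equiv\sum_j d\bigl(u_j+F^j_0\zeta\bigr)\wedge d\alpha_j(\zeta)\pmod{\zeta^2}.\label{jet}\end{equation}
In such formulae $d$ is always taken at fixed $\zeta$.

\section{Hyperk\"ahler metrics of monopole type\label{mon}}

The surface $\oT=T\oP^1$ has charts $(\zeta,\eta)$ and $(1/\zeta,\eta/\zeta^2)$, and a free antiholomorphic involution $\tau(\zeta,\eta)=(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$. For $X\subset\oT$ we put $X^\circ=X\cap\{\zeta\ne0,\infty\}$. Let $\sS$ be the space of curves $S=S_1\cup\dots\cup S_k$, where $S_l$ has the equation
$$P_l(\zeta,\eta)=\eta^{m_l}+\sum_{j=1}^{m_l}\alpha^l_j(\zeta)\eta^{m_l-j}=0$$
and $\alpha^l_j$ is of the form \eqref{real} with $r_j=j$. There are $n=\sum m_l$ such polynomials.

Fix holomorphic functions $h_1,\dots,h_k$ on $\oT^\circ$ with $\ol{\tau^*h_l}=h_l$. Put $H_l=\int_0^\eta h_l\,d\eta$, and let $E_l$ be the line bundle with transition function $e^{h_l}$. These are the real line bundles of \cite{B}. A meromorphic section $\nu_l$ of $E_l$ on $S_l$ is a pair $f^l_0,f^l_\infty$ of meromorphic functions in the two charts, with $f^l_\infty=e^{h_l}f^l_0$.

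Let $V\subset\sS$ be an open set of curves with all $S_l$ smooth. Suppose that each $S_l^\circ$ carries divisors $\Delta_l^+$ and $\Delta_l^-=\tau(\Delta_l^+)$, supported on its intersection with the other components and varying continuously with $S\in V$. Let $M$ be the space of pairs $(S,\nu)$, where $S\in V$ and $\nu=(\nu_1,\dots,\nu_k)$ satisfies
$$(\nu_l)=\Delta^+_l-\Delta^-_l,\qquad \nu_l\,\ol{\tau^*\nu_l}:=f^l_0\,\ol{\tau^*f^l_\infty}=1 .$$
Denoting the roots of $P_l(\zeta,\cdot)$ by $\eta^l_s(\zeta)$, we set
\begin{equation}\Omega_\nu(\zeta)=\sum_{l=1}^k\sum_{s=1}^{m_l}d\log f^l_0\bigl(\zeta,\eta^l_s(\zeta)\bigr)\wedge d\eta^l_s(\zeta).\label{Onu}\end{equation}
If roots coincide at $\zeta=0$, this extends holomorphically to $\zeta=0$ by Lemma \ref{coef}.

On the other side, let $c=\sum\gamma_l$ be an integral cycle on $S^\circ$, moving continuously with $S$, where $\gamma_l$ is a chain on $S_l^\circ$ with
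\begin{equation}\partial\gamma_l=\Delta_l^+-\Delta_l^-.\label{bd}\end{equation}
Thus $c$ enters $S_l$ at $\Delta_l^-$ and leaves it at $\Delta_l^+$. Let $\Gamma^l_r$ be the preimage in $S_l$ of the circle $|\zeta|=r$. It is homologous to the sum of small loops around the points over $0$. Define
\begin{equation}F=\oint_c\eta\,\frac{d\zeta}{\zeta^2}-\frac1{2\pi i}\sum_{l=1}^k\oint_{\Gamma^l_r}H_l\,\frac{d\zeta}{\zeta^2}.\label{F}\end{equation}
Each integrand $\theta$ satisfies $\ol{\tau^*\theta}=-\theta$, and $\tau_*\Gamma^l_1=\Gamma^l_1$. Hence $F$ is real whenever $\tau_*c=-c$ on $S^\circ$. We can now state Theorems 7.4 and 7.5 of \cite{B}.

\begin{theorem}\label{one}
Let the function \eqref{F} be smooth and real, as the GLT requires. Then there is a natural local homeomorphism $M_F\to M$ over $V$, under which the GLT of $F$ satisfies
$$\omega_J+i\omega_K=\Omega_\nu(0),\qquad \omega_I=\frac1{2i}\,\frac{d\Omega_\nu}{d\zeta}(0).$$
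Where the points of $S$ over $\zeta=0$ are distinct, $\eta^l_s(0)$ and $\log f^l_0\bigl(0,\eta^l_s(0)\bigr)$ are local $I$-holomorphic coordinates.
\end{theorem}

For the converse we assume that the curves in $V$ are nodal, with no node over $0$ or $\infty$. In \cite{B} they are required to be isotopic to one another; this makes them nodal, because $V$ is open and the generic curve is nodal.

\begin{theorem}\label{two}
Suppose that $M$ is a hyperk\"ahler manifold whose twistor space is trivialised near $\zeta=0$ by \eqref{Onu}, so that $\dim M=4n$ and $\Omega(\zeta)=\Omega_\nu(\zeta)$ for small $\zeta$. Then near each point of $M$ there is a cycle $c$, satisfying \eqref{bd} and $\tau_*c=-c$, such that the hyperk\"ahler structure is the GLT of \eqref{F}. The class of $c$ in $H_1(S,\oZ)$ is canonically attached to $\nu$, and is locally constant on $M$.
\end{theorem}

Both theorems will follow from Proposition \ref{key}, which concerns a single component $C=S_l$. We drop the index $l$ and put $C_0=C\cap\{\zeta\neq\infty\}$.

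\subsection{Derivatives of $F$}
Since $C$ is smooth and $P_\zeta\,d\zeta+P_\eta\,d\eta=0$ on it, the forms $\phi_j=-\eta^{m-j}d\zeta/P_\eta$, $j=1,\dots,m$, are holomorphic on $C_0$. We claim that, for any $r$,
\begin{equation}F^j_a=\Phi_r(\zeta^{a-2}\phi_j),\qquad\text{where}\quad \Phi_r(\psi)=\int_\gamma\psi-\frac1{2\pi i}\oint_{\Gamma_r}h\psi .\label{dF}\end{equation}
By continuity it suffices to check this for generic $S$, where $c$ can be moved smoothly. If a cycle moves in $\oT^\circ$ with velocity $X$, the derivative of $\oint\theta$ is $\oint\iota_Xd\theta$. In \eqref{F}, $d\theta$ is $\zeta^{-2}d\eta\wedge d\zeta$ or $h$ times this form. Along $C$ we have $dP(X)=-\dot P$, so
$$\iota_X(d\eta\wedge d\zeta)|_C=-\dot P\,d\zeta/P_\eta=\sum\dot w^j_a\,\zeta^a\phi_j ,$$
which proves \eqref{dF}. We use \eqref{dF} to define $F^j_a$ for all $a\in\oZ$.

Differentiating \eqref{dF} by $w^{j'}_b$ instead of $w^{j'}_0$ multiplies by $\zeta^b$ both the variation of the integrand and the velocities of the endpoints of $\gamma$. So the second derivatives of $F$ depend only on $a+b$, as assumed in \S\ref{glt}.

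\subsection{Functions on a spectral curve}
Put $q_j=-(\eta^{j-1}+\alpha_1\eta^{j-2}+\dots+\alpha_{j-1})$, so that $q_1=-1$. For a point $p=(x,y)$ of $C_0$, division of polynomials gives
\begin{equation}\frac{P(x,\eta)}{\eta-y}=-\sum_{j=1}^mq_j(p)\,\eta^{m-j}.\label{div}\end{equation}

\begin{lemma}\label{coef}
A holomorphic function $\lambda$ on the part of $C$ over an open set $D\subset\oC$ has a unique expansion $\lambda=\sum U_j(\zeta)q_j$ with $U_j$ holomorphic on $D$. If $D=\{|\zeta|>R\}$, then $\lambda$ is holomorphic over $\infty$ if and only if $U_j=O(\zeta^{2-2j})$ for all $j$. If $C$ and $\lambda$ depend smoothly on parameters, then
\begin{equation}\sum_s d\lambda(\zeta,\eta_s)\wedge d\eta_s=\sum_j dU_j\wedge d\alpha_j .\label{darb}\end{equation}
\end{lemma}

\begin{proof}
Differentiating $P=\prod(\eta-\eta_s)$ and using \eqref{div}, we get $\partial\alpha_j/\partial\eta_s=q_j(\zeta,\eta_s)$. When the roots are distinct, the inverse matrix is $\partial\eta_s/\partial\alpha_j=-\eta_s^{m-j}/P_\eta$. So the unique solution $U_j$ is such that $U_j\,d\zeta$ is the sum of $\lambda\phi_j$ over the sheets. As the trace of a holomorphic form, this is holomorphic at the branch points too. In the other chart $q_j$ is replaced by $\zeta^{2-2j}q_j$, which gives the second statement. The third is the exterior derivative of $\sum\lambda(\zeta,\eta_s)\,d\eta_s=\sum U_j\,d\alpha_j$.
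\end{proof}

\subsection{The Cauchy integral}
The Weierstrass kernel with pole at $p=(x,y)\in C_0$ is the form
\begin{equation}\kappa_p=\frac{P(x,\eta)}{(\eta-y)(\zeta-x)}\,\frac{d\zeta}{P_\eta}=\sum_{j=1}^m q_j(p)\,\frac{\phi_j}{\zeta-x}.\label{ker}\end{equation}
On $C_0\times C_0$, the quotients $P(x,\eta)/(\eta-y)$ and $P(x,\eta)/(\zeta-x)$ are polynomials, equal on the diagonal to $P_\eta$ and $-P_\zeta$ respectively. Hence $\kappa$ is holomorphic off the diagonal. Near the diagonal it is $d\xi/(\xi-\xi(p))$ plus a holomorphic term, where $\xi$ is whichever of $\zeta,\eta$ is a local coordinate. For $p\notin\gamma$ define
$$L_0(p)=\Phi_r(\kappa_p)\enskip\text{with }r>|x|,\qquad L_\infty(p)=\Phi_r(\kappa_p)\enskip\text{with }r<|x|.$$

We may take $\gamma$ to be a combination of smooth arcs meeting only at their ends. Say that a function {\em jumps along} $\gamma$ if its value on the left of each arc exceeds its value on the right by $2\pi i$ times the multiplicity of the arc. A short arc from $\xi_1$ to $\xi_2$ contributes to $L_0$, near that arc, $\log\frac{\xi_2-\xi(p)}{\xi_1-\xi(p)}$ plus a holomorphic function. Therefore $L_0$ jumps along $\gamma$, and $e^{L_0}$ is meromorphic on $C_0$ with divisor $\partial\gamma$. The residue theorem gives
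$$L_\infty=L_0+h .$$
Finally, expand $1/(\zeta-x)$ in \eqref{ker} as a geometric series. By \eqref{dF}, for small and for large $x$ respectively,
\begin{equation}L_0(p)=\sum_j\sum_{a\le1}F^j_a\,x^{1-a}q_j(p),\qquad L_\infty(p)=-\sum_j\sum_{a\ge2}F^j_a\,x^{1-a}q_j(p).\label{exp}\end{equation}

Let $\nu$ be a meromorphic section of $E$ on $C$ with no zero or pole over $0,\infty$. A {\em $\gamma$-logarithm} of $\nu$ is a holomorphic branch of $\log f_0$ on $C_0\setminus\gamma$ which jumps along $\gamma$.

\begin{proposition}\label{key}
A section with a $\gamma$-logarithm exists if and only if $F^j_a=0$ for $2\le a\le2j-2$. In that case the $\gamma$-logarithms of sections are exactly the functions $\lambda=L_0-t$, $t\in\oC$. The section $\nu$ has divisor $\partial\gamma$, and the coefficients of $\lambda$ are
\begin{equation}U_j(\zeta)=u_j+F^j_0\zeta+O(\zeta^2),\qquad\text{where } u_1=F^1_1+t,\quad u_j=F^j_1\enskip(j\ge2).\label{U}\end{equation}
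If $F$ is real, then $\nu\,\ol{\tau^*\nu}=\exp(F^1_1-u_1-\bar u_1)$.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ is holomorphic on $C_0\setminus\gamma$, jumps along $\gamma$, and has meromorphic exponential. Then $\lambda-L_0$ is a single-valued logarithm of a meromorphic function, defined off a finite set, and so it is holomorphic on $C_0$. By Lemma \ref{coef}, the functions with these properties are exactly $\lambda=L_0+\sum G_j(\zeta)q_j$ with $G_j$ entire.

Such a $\lambda$ is a $\gamma$-logarithm of a section if and only if $\lambda+h=L_\infty+\sum G_jq_j$ is holomorphic over $\infty$. By \eqref{exp} and Lemma \ref{coef}, this means
$$G_j(\zeta)-\sum_{a\ge2}F^j_a\,\zeta^{1-a}=O(\zeta^{2-2j}),\qquad j=1,\dots,m.$$
The negative powers of $\zeta$ give $F^j_a=0$ for $2\le a\le 2j-2$. The remaining powers say that $G_1$ is a constant $t$ and that $G_j=0$ for $j\ge2$. Now \eqref{U} is the first formula in \eqref{exp}.

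Since $\tau$ exchanges the zeros and poles of $\nu$, the function $\nu\,\ol{\tau^*\nu}$ is holomorphic on $C$, hence constant. We evaluate it at a point $p$ over $0$. By \eqref{real} and the reality of $F$,
$$\ol{\tau^*q_j}=(-\zeta^{-2})^{j-1}q_j,\qquad \ol{F^j_{2j-1}}=(-1)^{j-1}F^j_1 .$$
So \eqref{exp} gives $\ol{L_\infty(\tau p)}=-\sum_{j\ge2}F^j_1q_j(p)$, while $L_0(p)=\sum_{j\ge1}F^j_1q_j(p)$. Thus
\begin{equation}\nu\,\ol{\tau^*\nu}=\exp(-F^1_1-t-\bar t)=\exp\bigl(\ol{F^1_1}-u_1-\bar u_1\bigr),\label{norm}\end{equation}
and $F^1_1$ is real.
\end{proof}

\subsection{Proof of Theorem \ref{one}}\label{pf1}
Apply the proposition to every component. It says that a solution of \eqref{C1} and \eqref{C2} is the same thing as a point $(S,\nu)$ of $M$ together with a $\gamma_l$-logarithm of each $\nu_l$. Forgetting the logarithms defines the map $M_F\to M$.

This map has unique continuous local inverses. Indeed, choose $R$ with $\gamma\subset\{|\zeta|<R\}$. The functions $f_0e^{-L_0}$ on $C\cap\{|\zeta|\le R\}$ and $f_\infty$ on $C\cap\{|\zeta|\ge R\}$ have no zeros or poles, and vary continuously on $M$. Their logarithms $\lambda-L_0$ and $\lambda+h$ therefore continue uniquely to nearby points of $M$. The two resulting values of $\lambda$ still agree on $\Gamma_R$, since their difference lies in $2\pi i\oZ$.

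By \eqref{darb} and \eqref{U}, summed over all components,
\begin{equation}\Omega_\nu(\zeta)\equiv\sum d\bigl(u_j+F^j_0\zeta\bigr)\wedge d\alpha_j(\zeta)\pmod{\zeta^2}.\label{jet2}\end{equation}
Comparison with \eqref{jet} gives the K\"ahler forms. If the roots $\eta_s(0)$ are distinct, they are locally biholomorphic functions of the $z_j=\alpha_j(0)$, and $\log f_0(0,\eta_s)=\sum_j q_j(0,\eta_s)u_j$ with an invertible matrix $[q_j(0,\eta_s)]$. This gives the coordinates.\hfill$\Box$

\subsection{Proof of Theorem \ref{two}}\label{pf2}
Fix $(S,\nu)\in M$ and a component $C$. Lift to $C$ a fine triangulation of the surface $C/\tau$, with the nodes among the vertices and with edges avoiding the points over $0$ and $\infty$. The open faces come in pairs $\sigma,\tau\sigma$, which we label so that $\sigma\subset C_0$. Let $\lambda$ be any branch of $\log f_0$ on $\sigma$, and put
\begin{equation}\lambda=-h-\ol{\tau^*\lambda}\quad\text{on }\tau\sigma.\label{refl}\end{equation}
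This is again a branch of $\log f_0$, because $\nu\,\ol{\tau^*\nu}=1$. The jumps of $\lambda/2\pi i$ across the edges form an integral chain $\gamma$, and $\lambda$ is a $\gamma$-logarithm of $\nu$. The argument principle gives \eqref{bd}. Since $\ol{\tau^*h}=h$, the relation \eqref{refl} holds on every face. Since $\tau$ reverses orientation, $\ol{\tau^*\lambda}$ jumps along $\tau_*\gamma$. As $h$ has no jumps, $\gamma+\tau_*\gamma=0$.

The sum $c$ of these chains is a cycle (Lemma \ref{closed}). Move the triangulations equivariantly with $S$, and define $F$ by \eqref{F}; it is real. By \S\ref{pf1}, our point lies in the image of $M_F$, a neighbourhood of it is identified with an open subset of $M_F$, and \eqref{jet2} holds there. In particular $\sum du_j\wedge dz_j$ is the $I$-holomorphic symplectic form of the $4n$-manifold $M$, so $z_j,u_j$ are $I$-holomorphic coordinates. The points of this open set are then nondegenerate (Lemma \ref{nondeg}). By \eqref{jet} and \eqref{jet2}, the K\"ahler forms of $M$ are those of the GLT.

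If $\lambda',\gamma'$ come from other choices, the integer-valued function $(\lambda-\lambda')/2\pi i$ defines a $2$-chain with boundary $\gamma-\gamma'$. So the class of $c$ in $H_1(S,\oZ)$ depends only on $\nu$. It is locally constant because $\gamma$-logarithms continue to nearby points.\hfill$\Box$

\section{Closedness and nondegeneracy\label{auto}}

The chain $c$ of \S\ref{pf2} is closed exactly when $\sum_l(\Delta^+_l-\Delta^-_l)=0$ on $S$. This is evident in the examples of \cite{B}, but it is not listed among the hypotheses there. We show that it follows from them.

\begin{lemma}\label{closed}
Under the assumptions of Theorem \ref{two}, $\ord_p\nu_l+\ord_p\nu_{l'}=0$ at every node $p\in S_l\cap S_{l'}$.
\end{lemma}

\begin{proof}
Fix a point of $M$. By analytic continuation, $\Omega(\zeta)=\Omega_\nu(\zeta)$ for all but finitely many $\zeta$. Fix $x\in\oC$. Near each point $p\in S_l$ over $x$ write $f^l_0=e^{g_l}P_{l'}^{\ord_p\nu_l}$ with $g_l$ holomorphic. Here $S_{l'}$ is the other component through $p$, and the second factor is absent if $p$ is not a node. Let $G^l_j$ be the coefficients of $g_l$ given by Lemma \ref{coef}. Put $\delta P_l=\sum_j\eta^{m_l-j}d\alpha^l_j(\zeta)$, so that $d\eta^l_s=-\delta P_l/\partial_\eta P_l$. For $\zeta$ near $x$,
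$$\Omega(\zeta)=\sum_{l,j}dG^l_j\wedge d\alpha^l_j+\sum_{l,p}\ord_p\nu_l\sum_{(\zeta,\eta^l_s)\text{ near }p}\frac{\delta P_l\wedge\delta P_{l'}}{P_{l'}\,\partial_\eta P_l}(\zeta,\eta^l_s).$$
The second sum involves only the $n$ covectors $d\alpha^l_j(\zeta)$, so $\Omega^n=(\sum dG^l_j\wedge d\alpha^l_j)^n$. As $\Omega(x)^n\ne0$, the $d\alpha^l_j(x)$ are linearly independent. By Vandermonde's determinant, so are the covectors $\delta P_l(p)$, for all $l$ and all $p\in S_l$ over $x$. The residue of $\Omega(\zeta)$ at $x$ vanishes, which reads
$$\sum_{\text{nodes $p$ over $x$}}(\ord_p\nu_l+\ord_p\nu_{l'})\,\frac{\delta P_l\wedge\delta P_{l'}}{\partial_\eta P_l\,\partial_\zeta P_{l'}-\partial_\zeta P_l\,\partial_\eta P_{l'}}(p)=0 .$$
These $2$-forms are linearly independent, so every coefficient is zero.
\end{proof}

The second point is a general property of the GLT.

\begin{lemma}\label{nondeg}
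Let $F$ be as in \S\ref{glt}. A solution $w$ of \eqref{C1} and \eqref{C2} which depends smoothly on $(z,u)$ in an open subset of $\oC^{2n}$ consists of nondegenerate points.
\end{lemma}

\begin{proof}
Let $v=(v^j_a)_{0<a<2r_j}$ lie in the kernel of \eqref{hess} at some point. At that point the differential of $\sum v^j_aF^j_a$ involves only the $dz_j$ and $d\bar z_j$. Along the solution, the same function is a linear combination of the $u_j$ and $\bar u_j$, in which $u_j$ has coefficient $v^j_1$. Hence $v^j_1=0$ for all $j$, and $\sum_{j,a}v^j_aF^{jj'}_{ab}=0$ holds for $b=0$ as well. Since $F^{jj'}_{ab}=F^{jj'}_{a+1,b-1}$, the shifted vector with components $(v^j_2,\dots,v^j_{2r_j-1},0)$ also lies in the kernel. Repeating the argument gives $v=0$.
\end{proof}

\section{Examples}

\subsection{$SU(2)$-monopoles}
Here $k=1$ and $h=2\eta/\zeta$. The sum $\sum_s\eta_s^{m-j+1}/P_\eta$ equals $-\alpha_1$ for $j=1$, equals $1$ for $j=2$, and vanishes for $j>2$. So \eqref{C1} becomes
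$$\oint_c\zeta^{a-2}\eta^{m-j}\frac{d\zeta}{P_\eta}=2\delta_{j2},\qquad 2\le a\le 2j-2 .$$
Up to the orientation of $c$, these are the Ercolani--Sinha constraints \cite{ES} in the form given in \cite{HMR}. When they hold, Proposition \ref{key} gives the trivialising section:
$$f_0(x,y)=\mathrm{const}\cdot\exp\left(2w^1_2\,x+\oint_c\frac{P(x,\eta)}{(\eta-y)(\zeta-x)}\,\frac{d\zeta}{P_\eta}\right).$$

\subsection{Two rational curves}
Let $k=2$, $m_1=m_2=1$ and $h_l=0$. The nodes lie over two points $\zeta_+$ and $\zeta_-=-1/\bar\zeta_+$. Let $c$ run from $\zeta_-$ to $\zeta_+$ on $S_1$ and back on $S_2$. Then $\kappa_p=d\zeta/(\zeta-x)$ and $f^1_0=e^{-t}(\zeta-\zeta_+)/(\zeta-\zeta_-)$, so that $\nu_1\ol{\tau^*\nu_1}=-|e^{-t}\zeta_+|^2$ is negative. In this example $\tau_*c=-c$ holds in $H_1(S,\oZ)$, but $F$ is not real. Such cycles are covered by the following extension.

\begin{remark}
Suppose only that $\tau_*c=-c$ in $H_1(S,\oZ)$. On each component, $\gamma+\tau_*\gamma$ is then homologous in $C^\circ$ to some $\sum(a_p\ell_p+b_p\tau_*\ell_p)$, where the $\ell_p$ are small loops around the points over $0$. The only relation among these loops is $\sum\ell_p=\sum\tau_*\ell_p$, so $\tau$-invariance forces $N=a_p-b_p$ to be independent of $p$. Subtracting $\sum b_p\ell_p$ from $\gamma$ does not change the class of $c$ on $S$, and makes $\gamma+\tau_*\gamma$ homologous to $N\Gamma_1$. The component now contributes $-\pi Nw^1_1$ to $\im F$. Only the derivative $F^1_1$ is affected, and \eqref{norm} remains valid. Hence Theorem \ref{one} holds for the GLT of $\re F$, with $M$ defined by $\nu_l\ol{\tau^*\nu_l}=(-1)^{N_l}$.

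Conversely, if $\nu\,\ol{\tau^*\nu}=-1$ on some component, subtract $\pi i$ from the right-hand side of \eqref{refl}. Then $\gamma+\tau_*\gamma=\partial\sum\sigma$, which is homologous to $\Gamma_1$ in $C^\circ$. So Theorem \ref{two} also holds for every choice of signs, with $\re F$ in place of $F$ and with $\tau_*c=-c$ in $H_1(S,\oZ)$.
\end{remark}

\end{document}
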